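\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Wb}{\overline{\mathcal{W}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}

\title{Generic Convergence of Assignment Flows:\\ Exponential Rates and Nonsymmetric Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The assignment flow labels data on a graph by means of replicator equations that are coupled through a weight matrix. Zern, Zeilmann and Schn\"orr proved that it converges to a labeling for almost all data if this matrix has a positive diagonal and is nonnegative, invertible and symmetric up to a scaling of its rows.

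This paper removes nonnegativity and invertibility, and shows that, for almost all data, the limit is exponentially stable and is approached at an explicit exponential rate. We obtain the same conclusion for two classes of nonsymmetric matrices: for any number of labels under an explicit bound on the asymmetry, and for two labels and all nonnegative matrices with positive diagonal outside finitely many hyperplanes. The proofs rest on the growth of volume along the flow. In the symmetric case, the result extends to the geometric Euler scheme for an explicit range of step sizes. Counter-examples show that convergence can fail for an open set of data on the excluded hyperplanes, and that symmetry cannot simply be dropped if there are three or more labels.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem and Motivation}

Suppose that a data point is attached to each vertex $i\in I=\{1,\dots,m\}$ of a graph, and that each vertex has to receive one of $n\ge2$ labels $j\in J=\{1,\dots,n\}$. The data enter through a \emph{distance matrix} $D\in\R^{m\times n}$, whose entry $D_{ij}$ measures how badly label $j$ fits vertex $i$. Spatial context enters through a \emph{weight matrix} $\Omega=(\omega_{ik})\in\R^{m\times m}$. The assignment flow \cite{APSS} computes a labeling from $D$ and $\Omega$ as the limit of a smooth dynamical system. One therefore needs to know for which weights this limit exists, is integral, and is insensitive to small changes of the data.

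The available guarantee \cite{ZZS} leaves out natural choices of $\Omega$. Weights that are learned from data need not be symmetric or nonnegative. Even uniform weights need not be invertible. For $3\times3$ neighborhoods on an $N\times N$ grid, truncated at the border, $\Omega$ is a row scaling of $T_N\otimes T_N$, where $T_N$ is the tridiagonal matrix of ones. The eigenvalues of $T_N$ are $1+2\cos\frac{k\pi}{N+1}$, $k=1,\dots,N$. Hence $\Omega$ is singular whenever $3$ divides $N+1$, for instance for images of size $512\times512$.

\subsection{Assignment Flow}

Let $\Wb$ be the set of row-stochastic $m\times n$ matrices. The \emph{assignment manifold} $\W\subset\Wb$ consists of those with positive entries. Rows are denoted by $S_i$, $W_i$, and so on. Define
\[
\sigma\colon\R^{m\times n}\to\W,\quad \sigma(U)_{ij}=\frac{e^{U_{ij}}}{\sum_{l}e^{U_{il}}},\qquad\qquad R_p=\Diag(p)-pp^\top,
\]
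and let $R_S$ act row by row, $(R_SU)_i=R_{S_i}U_i$. The \emph{assignment flow} is the equation $\dot W=R_W\,\sigma(\Omega(\log W-D))$ with $W(0)=\sigma(0)$. By \cite[Proposition 3.6]{SS}, it can be written as
\begin{subequations}\label{eq:AF}
\begin{align}
\dot S&=R_S(\Omega S),& S(0)&=\sigma(-\Omega D),\label{eq:S}\\
\dot W&=R_WS,& W(0)&=\sigma(0).
\end{align}
\end{subequations}
Equation \eqref{eq:S} is called the \emph{$S$-flow}. Adding a constant to a row of $D$ does not affect \eqref{eq:AF}, so it is immaterial whether $D$ is required to be nonnegative.

A \emph{labeling} is a matrix $S^*\in\Wb$ whose rows are unit vectors, $S_i^*=e_{j^*(i)}$. Its \emph{margins} are
\begin{equation}\label{eq:margin}
\mu_{ij}=(\Omega S^*)_{ij^*(i)}-(\Omega S^*)_{ij},\qquad \mu(S^*)=\min_{i\in I}\ \min_{j\ne j^*(i)}\mu_{ij}.
\end{equation}
We call $S^*$ \emph{stable} if $\mu(S^*)>0$. We call $\Omega$ \emph{symmetrizable} if
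\begin{equation}\label{eq:sym}
\widehat\Omega=\Diag(w)\,\Omega\quad\text{is symmetric for some } w\in\R^m_{>0}.
\end{equation}

\subsection{Objectives}

The main result of \cite[Corollary 2]{ZZS} assumes that $\Omega$ is symmetrizable and nonnegative with positive diagonal. It asserts that the $S$-flow converges to a labeling for almost every $S(0)$, and for almost every $D$ if $\Omega$ is also invertible. It gives no rate and does not say that the limit is stable. The obstacle is that linearization gives no information at labelings with $\mu(S^*)=0$, and such labelings occur already for two vertices with uniform weights.

Our first goal is to weaken the assumptions and to strengthen the conclusion. Assuming only a positive diagonal, we show that for almost all $D$ the $S$-flow can have no limit other than a stable labeling (Theorem~\ref{thm:limits}). Our main result, Theorem~\ref{thm:main}, states that for almost all $D$ both $S(t)$ and $W(t)$ do converge to a stable labeling, exponentially fast, in each of the following cases:
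\begin{enumerate}[(a)]
\item $\Omega$ is symmetrizable, of any rank and with off-diagonal entries of any sign;
\item $\Omega$ is close to a symmetrizable matrix, in the sense of an explicit inequality;
\item $n=2$, and $\Omega$ is nonnegative and avoids finitely many hyperplanes.
\end{enumerate}
Case (c) needs no symmetry at all and applies to arbitrary directed graphs. Examples~\ref{ex:tie} and~\ref{ex:three} show that neither the exclusion of the hyperplanes nor the restriction to $n=2$ can be omitted.

Our second goal is a global result of the same kind for the geometric Euler scheme with a fixed step size (Theorem~\ref{thm:euler}). For this scheme, \cite{ZZS} proves convergence near stable labelings.

\subsection{Related Work}

Convergence for generic data goes back to a conjecture in \cite{APSS}. To our knowledge, \cite{ZZS} is still the strongest result on \eqref{eq:AF} in continuous time, and it is the guarantee invoked in recent work on binary assignment flows \cite{FS}. We use one of its theorems, whose proof adapts an argument of Losert and Akin \cite{LA}. The Euler scheme comes from \cite{ZSPS}. Sitenko, Boll and Schn\"orr \cite{SBS} interpreted it as a difference-of-convex algorithm and analyzed its convergence, and that of an accelerated variant, for symmetric nonnegative weights. Convergence of such schemes is thus not new in itself. The points of Theorem~\ref{thm:euler} are the sharp range of step sizes, the wider class of weights, and the stability of the limit for almost all $D$.

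In game theory, stable labelings correspond to strict Nash equilibria, whose local attractivity is classical; see, e.g., \cite{MS}. For potential games, convergence from almost all initial points has been obtained from center-stable manifolds \cite{PP,MPP}, where a genericity assumption on the payoffs is used to make the limits pure. Volume arguments are well established, too. Replicator dynamics without self-interaction preserve volume in logarithmic coordinates \cite{Hof}, which rules out asymptotic stability of nonstrict equilibria \cite{RW,Flo}. Cheung and Piliouras \cite{CP} used volume expansion in these coordinates to prove chaos in discrete time. We take the use of volume from these works. Our addition is to compare the expansion caused by the diagonal of $\Omega$ with the accumulated distance from a labeling, which yields statements about almost every trajectory without any genericity of $\Omega$.

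For $n=2$ and nonnegative weights, the flow is cooperative. Hirsch's theorem \cite{Hir} on almost everywhere convergence of cooperative irreducible systems does not apply, because trajectories are unbounded in logarithmic coordinates and irreducibility is lost on the boundary of $\Wb$. Indeed, its conclusion fails in Example~\ref{ex:tie}. Example~\ref{ex:three} adapts a coordination game without pure equilibria due to Apt, Simon and Wojtczak \cite{ASW}.

\subsection{Organization}

Section~\ref{sec:prop} contains the results in continuous time. Section~\ref{sec:disc} treats the Euler scheme and the counter-examples, and Section~\ref{sec:concl} lists what remains open. The three longer proofs are given in Appendix~\ref{sec:proofs}.

\subsection{Basic Notation}

Throughout the paper we \textbf{assume}
\begin{equation}\label{eq:diag}
\omega_*:=\min_{i\in I}\omega_{ii}>0.
\end{equation}
Without this assumption, an open set of trajectories can have nonintegral limits even for symmetrizable weights \cite[Example 2]{ZZS}.

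We write $\|\cdot\|_1$ for the sum of the absolute values of all entries of a vector or matrix, $\la\cdot,\cdot\ra$ for the Euclidean inner product, and $\one$ for the vector of ones. For $K\in\R^{m\times m}$ we set $\|K\|_\infty=\max_i\sum_k|K_{ik}|$, and we abbreviate $M=\|\Omega\|_\infty$. `Almost every' refers to Lebesgue measure, and cubes are parallel to the axes. The nonintegrality of a row of $S\in\Wb$ is measured by
\[
G_i=\tr R_{S_i}=1-\|S_i\|_2^2=\sum_{j\ne l}S_{ij}S_{il}.
\]
Since $\|S_i-e_j\|_1=2(1-S_{ij})$ and $\|S_i\|_2^2\le\max_jS_{ij}$, we have
\begin{equation}\label{eq:G}
S_{ij}\|S_i-e_j\|_1\le G_i\quad\text{for all } j,\qquad\qquad \tfrac12\min_j\|S_i-e_j\|_1\le G_i.
\end{equation}

\section{Properties of the Assignment Flow}\label{sec:prop}

\subsection{Representation of the Assignment Flow}

If $\Omega$ is singular, the initial points $\sigma(-\Omega D)$ form a null set in $\W$. We therefore use coordinates in which the data themselves are the initial value. Fix $B\in\R^{m\times n}$ and consider
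\begin{equation}\label{eq:X}
\dot X=\sigma(B+\Omega X),\qquad X(0)=-D.
\end{equation}
The vector field is smooth and bounded, so $X(0)\mapsto X(T)$ is a diffeomorphism of $\R^{m\times n}$ for every $T$. The differential of $\sigma$ at $U$ is $R_{\sigma(U)}$. Hence
\begin{equation}\label{eq:SW}
S=\sigma(B+\Omega X),\qquad W=\sigma(X+D)
\end{equation}
solve the differential equations in \eqref{eq:AF}, with $S(0)=\sigma(B-\Omega D)$ and $W(0)=\sigma(0)$. The assignment flow is the case $B=0$. We will often use that
\begin{equation}\label{eq:ratio}
\frac{d}{dt}\log\frac{S_{ij}}{S_{il}}=(\Omega S)_{ij}-(\Omega S)_{il}\in[-M,M].
\end{equation}

\begin{remark}[generic data and generic initial points]\label{rem:B}
All theorems below are proved for every fixed $B$. Their assertions on $S$ therefore also hold for almost every $S(0)\in\W$. Indeed, let $N$ be the Borel set of all $U\in\R^{m\times n}$ such that an assertion fails for $S(0)=\sigma(U)$. If $\{D\colon B-\Omega D\in N\}$ is null for every $B$, then by Fubini's theorem $N+\Omega D$ is null for some $D$. Thus $N$ is null.
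\end{remark}

\begin{lemma}[stable labelings]\label{lem:stable}
For a trajectory and a labeling $S^*$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\int_0^\infty\|S(t)-S^*\|_1\,dt<\infty$.
\item $S^*$ is stable and is an accumulation point of $S(t)$ as $t\to\infty$.
\end{enumerate}
In this case there are constants $c_{ij},c_{ij}'>0$ such that, for all $i$ and $j\ne j^*(i)$,
\begin{equation}\label{eq:rates}
S_{ij}(t)=(c_{ij}+o(1))\,e^{-\mu_{ij}t},\qquad W_{ij}(t)=(c'_{ij}+o(1))\,e^{-t}.
\end{equation}
\end{lemma}

\begin{proof}
Assume (i). Then $S(t)\to S^*$ because $\dot S$ is bounded. Since $\dot X=S$, the difference $X(t)-tS^*$ converges. Inserting this into \eqref{eq:SW} gives \eqref{eq:rates}. As $S_{ij}(t)\to0$ for $j\neq j^*(i)$, all $\mu_{ij}$ are positive.

Assume (ii). The sets
\begin{equation}\label{eq:Udelta}
U_\delta=\{S\in\Wb\colon S_{ij}<\delta S_{ij^*(i)}\text{ for all } i\text{ and } j\ne j^*(i)\},\qquad 0<\delta\le1,
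\end{equation}
form a neighborhood basis of $S^*$. For small $\delta$ we have $(\Omega S)_{ij}-(\Omega S)_{ij^*(i)}\le-\mu(S^*)/2$ on $U_\delta$ for all $j\ne j^*(i)$. The trajectory enters $U_\delta$. By \eqref{eq:ratio} it stays there, and all ratios $S_{ij}/S_{ij^*(i)}$ with $j\ne j^*(i)$ decay exponentially. This gives (i).
\end{proof}

\subsection{Growth of Volume}

With the rows of $X$ stacked, the Jacobian of the vector field \eqref{eq:X} and its trace are
\begin{equation}\label{eq:A}
A(S)=\Diag(R_{S_1},\dots,R_{S_m})\,(\Omega\otimes\Id_n),\qquad \tr A(S)=\sum_i\omega_{ii}G_i.
\end{equation}
Liouville's formula gives
\begin{equation}\label{eq:Liou}
\det\frac{\partial X(T)}{\partial X(0)}=e^{\Gamma(T)},\qquad \Gamma(T)=\int_0^T\sum_i\omega_{ii}G_i(t)\,dt.
\end{equation}
So volume expands exponentially while $S$ is away from the labelings. On the other hand, the available volume grows only polynomially.

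\begin{proposition}[integrality on average]\label{prop:log}
If $D$ is uniformly distributed on a cube of side $r$, then $\mathbb{E}\,e^{\Gamma(T)}\le(1+T/r)^{mn}$ for all $T\geq0$. For almost every $D$,
\begin{equation}\label{eq:log}
\limsup_{T\to\infty}\frac{1}{\log T}\int_0^T\sum_iG_i(t)\,dt\le\frac{mn}{\omega_*}.
\end{equation}
\end{proposition}

\begin{proof}
All entries of $X(T)-X(0)$ lie in $[0,T]$. The image of the cube under $D\mapsto X(T)$ is thus contained in a cube of side $r+T$, and \eqref{eq:Liou} gives the first claim. By Markov's inequality and the Borel--Cantelli lemma, almost every $D$ in the cube satisfies $e^{\Gamma(2^k)}\le k^2(1+2^k/r)^{mn}$ for all large $k$. Since $\Gamma$ is increasing, \eqref{eq:log} follows.
\end{proof}

\begin{remark}[a bound independent of the graph]
By Jensen's inequality and \eqref{eq:G}, the first claim implies
\[
\mathbb{E}\bigg[\frac1T\int_0^T\frac1m\sum_i\Big(1-\max_jS_{ij}(t)\Big)\,dt\bigg]\le\frac{n\log(1+T/r)}{\omega_*T}.
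\]
The right-hand side depends neither on $m$ nor on the off-diagonal weights.
\end{remark}

Trajectories that follow a fixed labeling have much less room than a cube of side $r+T$. The next lemma exploits this.

\begin{lemma}[finite accumulated distance]\label{lem:count}
Let $S^*$ be a labeling, $c>0$, and $\tau(T)=\int_0^T\|S(t)-S^*\|_1\,dt$. Let $E$ be a Borel set of initial values such that, for every $T$, the map $X(0)\mapsto X(T)$ is injective on $E$ and has Jacobian determinant at least $e^{c\tau(T)}$ there. Then $\tau(\infty)<\infty$ almost everywhere on $E$.
\end{lemma}

\begin{proof}
We may assume that $E$ lies in a cube of side $r$. For an integer $k\ge0$, let $E_{T,k}$ be the subset of $E$ on which $k\le\tau(T)<k+1$. Since
\[
\|X(T)-TS^*-X(0)\|_1\le\tau(T),
\]
the image of $E_{T,k}$ lies in a cube of side $r+2k+2$. By the change of variables formula, $E_{T,k}$ has measure at most $a_k=e^{-ck}(r+2k+2)^{mn}$, which does not depend on $T$. The subsets of $E$ on which $\tau(T)\ge l$ therefore have measure at most $\sum_{k\ge l}a_k$. They increase with $T$, and their union contains the subset on which $\tau(\infty)=\infty$. Now let $l\to\infty$.
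\end{proof}

\subsection{Convergence to Stable Labelings}

\subsubsection{Characterization of Generic Limits}

The following theorem needs no assumption on $\Omega$ other than \eqref{eq:diag}.

\begin{theorem}[generic limits are stable labelings]\label{thm:limits}
For almost every $D$, the following holds. If $S^*$ is a labeling such that $\liminf_{t\to\infty}S_{ij^*(i)}(t)>0$ for all $i$, then $S^*$ is stable, and $S(t)$ and $W(t)$ converge to $S^*$ at the rates \eqref{eq:rates}. In particular, if $S(t)$ converges, then its limit is a stable labeling.
\end{theorem}

\begin{proof}
Fix a labeling $S^*$ and an integer $l\ge1$. Let $E$ be the closed set of initial values for which $S_{ij^*(i)}(t)\ge1/l$ for all $i$ and all $t\ge0$. On $E$, \eqref{eq:G} gives $\Gamma(T)\ge(\omega_*/l)\,\tau(T)$. By \eqref{eq:Liou} and Lemma~\ref{lem:count}, condition (i) of Lemma~\ref{lem:stable} holds almost everywhere on $E$.

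There are countably many pairs $(S^*,l)$. Since the entries of $S(t)$ are positive and continuous, every trajectory that satisfies the hypothesis for $S^*$ starts in the set $E$ of some pair $(S^*,l)$. This proves the first assertion. For the second, choose $j^*(i)$ in the support of $\lim_{t\to\infty}S_i(t)$.
\end{proof}

\begin{remark}[labelings with zero margin]
By Theorem~\ref{thm:limits} and Remark~\ref{rem:B}, if $\mu(S^*)\le0$, then the trajectories that stay in a small neighborhood of $S^*$ form a null set. Hence a labeling is Lyapunov stable if and only if $\mu(S^*)>0$. This settles the case $\mu(S^*)=0$, which is not covered by \cite[Corollary 1]{ZZS}.
\end{remark}

\subsubsection{Convergence with and without Symmetry}

\begin{theorem}[generic exponential convergence]\label{thm:main}
Let $\Omega\in\R^{m\times m}$ have a positive diagonal, and let one of the following conditions hold.
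\begin{enumerate}[(a)]
\item $\Omega$ is symmetrizable.
\item $\Omega=\Omega_0+K$, where $\Diag(w)\Omega_0$ is symmetric for some $w\in\R^m_{>0}$. The minimum $\gamma$ of $|\mu(S^*)|$ over all labelings, with margins computed from $\Omega$, is positive, and
\begin{equation}\label{eq:near}
\frac{\max_iw_i}{\min_iw_i}\;\|K\|_\infty\,\log\Big(1+\frac M\gamma\Big)<\frac{2\omega_*}{mn}.
\end{equation}
\item $n=2$, $\Omega$ is nonnegative, and
\begin{equation}\label{eq:notie}
(\Omega\pi)_i\ne0\qquad\text{for all } i\in I\text{ and }\pi\in\{-1,1\}^m.
\end{equation}
\end{enumerate}
Then, for all $D$ outside a closed null set in $\R^{m\times n}$, both $S(t)$ and $W(t)$ converge to the same stable labeling, at the exponential rates \eqref{eq:rates}. The limit is a locally constant function of $D$.
\end{theorem}

\begin{proof}
By the proof of Lemma~\ref{lem:stable}, a trajectory converges to a given stable labeling if and only if it enters the neighborhood \eqref{eq:Udelta} with $\delta$ small. This is an open condition on $D$. In view of Theorem~\ref{thm:limits}, it remains to show that $S(t)$ converges for almost every $D$.

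In case (a) we use \cite[Theorem 1]{ZZS}: for any real matrix $\Omega$ satisfying \eqref{eq:sym} and any $S(0)\in\W$, the $S$-flow converges to a point of $\Wb$. For cases (b) and (c), see Appendices~\ref{sec:proof-b} and~\ref{sec:proof-c}.
\end{proof}

Both nonsymmetric cases compare two rates of growth. In case (b), a nonconvergent trajectory must have length at least a constant times $\log T$ up to time $T$, and Proposition~\ref{prop:log} shows that a small asymmetry cannot sustain this much motion. In case (c), the sensitivity of a nonconvergent trajectory to its initial value must reach the order $t^{1+\theta}$ for some $\theta>0$, whereas on average it is $O(t)$.

\begin{remark}[scope of the conditions]
Condition (b) is open in $\Omega$ and holds on a neighborhood of every symmetrizable matrix with positive diagonal and $\gamma>0$. It also covers perturbations of a symmetrizable $\Omega_0$ with positive diagonal and vanishing margins. Each $\mu_{ij}$ is a nonzero linear function of the weights. So if $K_1$ avoids finitely many hyperplanes, then $\Omega_0+sK_1$ has $\gamma\ge cs$ for some $c>0$ and all small $s>0$. Since $s\log(1/s)\to0$, \eqref{eq:near} holds for all small $s>0$.

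Condition \eqref{eq:notie} holds for almost all weights on any directed graph with loops at all vertices. It also holds for uniform weights whenever all neighborhoods have odd size.
\end{remark}

\section{Discretization, Examples and Discussion}\label{sec:disc}

\subsection{Discretization, Geometric Integration}

The geometric Euler scheme \cite{ZSPS} with step size $h>0$ reads
\begin{equation}\label{eq:euler}
S^{(k+1)}=F_h(S^{(k)}),\qquad F_h(S)_{ij}=\frac{S_{ij}\,e^{h(\Omega S)_{ij}}}{\sum_lS_{il}\,e^{h(\Omega S)_{il}}}.
\end{equation}
It is the explicit Euler scheme for \eqref{eq:X},
\begin{equation}\label{eq:Phi}
X^{(k+1)}=\Phi(X^{(k)}),\qquad \Phi(X)=X+h\,\sigma(B+\Omega X),\qquad X^{(0)}=-D,
\end{equation}
where $S^{(k)}$ and $W^{(k)}$ are obtained from $X^{(k)}$ by \eqref{eq:SW}. Lemmas~\ref{lem:stable} and~\ref{lem:count} hold for this scheme with the same proofs, if $t$ and $T$ are restricted to multiples of $h$ and integrals are replaced by $h$ times the corresponding sums. Note that a symmetrizable matrix has real eigenvalues.

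\begin{theorem}[convergence in discrete time]\label{thm:euler}
Let $\Omega$ have a positive diagonal, and let $h>0$.
\begin{enumerate}[(a)]
\item For almost every $D$, if $S^{(k)}$ converges, then its limit is a stable labeling.
\item If $\Omega$ is symmetrizable and $h\,\lambda_{\min}(\Omega)>-4$, then $S^{(k)}$ converges for every $S^{(0)}\in\W$. Consequently, for almost every $D$, both $S^{(k)}$ and $W^{(k)}$ converge to the same stable labeling, at the rates \eqref{eq:rates} with $t=kh$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{sec:proof-euler}.
\end{proof}

\begin{remark}[step sizes]
If $\lambda_{\min}(\Omega)\ge0$, then (b) admits every step size. If $\Omega$ is row-stochastic, then $\lambda_{\min}(\Omega)\ge2\omega_*-1>-1$ by Gershgorin's theorem, and (b) admits all $h\le4$.

For the convergence of every orbit, the constant $4$ cannot be increased. Let $m=n=2$ and $\Omega=\left(\begin{smallmatrix}a&b\\b&a\end{smallmatrix}\right)$ with $b>a>0$, so that $\lambda_{\min}=a-b$. In the variables $u_i=\frac12\log(S_{i1}/S_{i2})$, the line $u_2=-u_1$ is invariant, and on it the scheme is $u_1\mapsto u_1-\frac h2(b-a)\tanh u_1$. If $h(b-a)>4$, the equation $4u_1=h(b-a)\tanh u_1$ has a positive solution, which is a point of period two.
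\end{remark}

\subsection{Examples, Discussion}

The nonconvergent trajectories constructed in \cite[Section 3.2.2]{ZZS} start in a null set of circulant matrices, and it is suggested there that noise in the data will destroy such behavior. The following examples show that it need not. In both, $B=0$.

\subsubsection{Two Labels and Tied Weights}

\begin{example}\label{ex:tie}
Let $m=3$, $n=2$, and let $\omega_{ii}=\omega_{i,i-1}=\frac12$ be the uniform weights on a directed triangle, with indices modulo $3$. This matrix is invertible and doubly stochastic, but it violates \eqref{eq:notie}. We claim that \emph{for a nonempty open set of data, neither $S(t)$ nor $W(t)$ converges.}

Put $x_i=\frac12(X_{i1}-X_{i2})$ and $u=\Omega x$. After a linear change of time, \eqref{eq:X} gives $\dot u_i=\tanh u_i+\tanh u_{i-1}$. In the variables $z=(\alpha,\beta,\zeta)=(-u_3,u_2,-u_1)$, this reads
\[
\dot\alpha=\tanh\alpha-\tanh\beta,\qquad\dot\beta=\tanh\beta-\tanh\zeta,\qquad\dot\zeta=\tanh\zeta+\tanh\alpha.
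\]
The map $\Theta(\alpha,\beta,\zeta)=(\beta,\zeta,-\alpha)$ takes solutions to solutions, and $\Theta^3=-\Id$. Let $z(0)=(a,b,0)$ belong to
\[
\Sigma=\{(a,b,0)\colon a\ge3,\ a+3\le b\le e^{2a}/10\},
\]
and let $T$ be the first time at which $\alpha=0$ or $\beta=b-1$. We show that $\Theta z(T)\in\Sigma$.

Up to time $T$, $\alpha$ decreases and $\beta\ge\alpha+2$. The bounds $e^{-2s}\le1-\tanh s\le2e^{-2s}$ for $s\ge0$ yield
\[
-4\le\frac d{dt}e^{2\alpha}\le-1,\qquad\frac d{dt}e^{2\beta}\ge-4.
\]
Hence $T\le e^{2a}$ and $e^{2\beta(T)}\ge e^{2b}-4e^{2a}>e^{2b-2}$. It follows that $\alpha(T)=0$ and $T\ge(e^{2a}-1)/4$.

On $[0,T]$, $\zeta$ is nonnegative and increasing. Moreover, $\dot\zeta\ge\tanh1>\frac12$, because $\alpha\ge1$ for $t\le2$ and consequently $\zeta\ge1$ for $t\ge2$. Thus $t/2\le\zeta(t)\le2t$ and $\dot\beta\le2e^{-t}$. The numbers $a'=\beta(T)$ and $b'=\zeta(T)$ therefore satisfy $a+2\le a'\le b+2$ and
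\[
a'+3\le\frac{e^{2a}}{10}+5\le\frac{e^{2a}-1}8\le b'\le2e^{2a}\le\frac{e^{2a'}}{10}.
\]
So $\Theta z(T)=(a',b',0)\in\Sigma$.

By induction there are times $t_k\to\infty$ with $\Theta^kz(t_k)=(a_k,b_k,0)\in\Sigma$ and $a_k\to\infty$. Since $x_1=u_1+u_2-u_3$, we obtain
\[
u_2(t_{3k})=(-1)^kb_{3k},\qquad x_1(t_{3k})=(-1)^k(a_{3k}+b_{3k}).
\]
By \eqref{eq:SW}, each of $S_{21}(t)$ and $W_{11}(t)$ accumulates at both $0$ and $1$. Finally, $\Sigma$ has nonempty interior in the plane $\zeta=0$, and $\dot\zeta>0$ on $\Sigma$. The trajectories through $\Sigma$ thus cover a nonempty open subset of $\R^3$, which proves the claim.
\end{example}

\subsubsection{Three or More Labels}

For $n\ge3$, failure of convergence is also robust under perturbations of the weights. Hence no genericity condition on $\Omega$ can extend Theorem~\ref{thm:main}(c) to this case.

\begin{example}\label{ex:three}
Let $n\ge3$ and $I=\{1,2,3,\bar1,\bar2,\bar3\}$, with $i\in\{1,2,3\}$ read modulo $3$. Let $\Omega_1$ be the row-stochastic matrix with nonzero entries
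\[
\omega_{\bar\imath\,\bar\imath}=1,\qquad\omega_{ii}=\tfrac1{15},\qquad\omega_{i,i+1}=\tfrac4{15},\qquad\omega_{i\,\bar\imath}=\tfrac6{15},\qquad\omega_{i,\overline{i+1}}=\tfrac4{15}.
\]
Let $\Omega$ be any matrix with $\|\Omega-\Omega_1\|_\infty<\frac1{15}$. Its diagonal is positive. Let $\mathcal O$ be the open set of all $D$ such that $S_{\bar\imath\,i}(0)>\frac34$ for $i=1,2,3$. We claim that \emph{$\mathcal O$ is nonempty, and $S(t)$ fails to converge for almost every $D\in\mathcal O$.}

Call a labeling \emph{anchored} if $j^*(\bar\imath)=i$ for $i=1,2,3$. If $S^*$ is anchored, then $-sS^*\in\mathcal O$ for large $s$. As long as $S_{\bar\imath\,i}>\frac34$, we have $(\Omega S)_{\bar\imath\,i}-(\Omega S)_{\bar\imath\,l}>\frac12-\frac1{15}$ for all $l\ne i$, so that $S_{\bar\imath\,i}$ increases. Thus, for $D\in\mathcal O$, any labeling that is the limit of $S(t)$ is anchored. By Theorem~\ref{thm:limits}, it suffices to show that no anchored labeling is stable.

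Suppose that an anchored labeling has $\mu(S^*)\ge0$ with respect to $\Omega_1$, and consider the scores $15(\Omega_1S^*)_{ij}$ at a vertex $i\in\{1,2,3\}$. Label $i$ scores at least $6$, and labels other than $i$ and $i+1$ score at most $5$. So $j^*(i)\in\{i,i+1\}$ for each $i$. In particular $j^*(i+1)\ne i$, so label $i$ scores $6$ or $7$ at vertex $i$. Label $i+1$ scores at least $8$ if $j^*(i+1)=i+1$, and at most $5$ otherwise. Therefore $j^*(i)=i$ if and only if $j^*(i+1)\ne i+1$. This is impossible on a cycle of odd length.

Hence every anchored labeling has $\mu(S^*)\le-\frac1{15}$ with respect to $\Omega_1$. Passing to $\Omega$ changes each margin by less than $\frac1{15}$, which proves the claim. By Theorem~\ref{thm:euler}(a), the same argument applies to the Euler scheme with any step size.
\end{example}

\section{Conclusion}\label{sec:concl}

For almost all data, a positive diagonal alone forces the $S$-flow to be nearly integral most of the time, and allows no limits other than stable labelings. Further assumptions are needed only to prevent endless switching between labelings. Exact or approximate symmetry does this for any number of labels, and nonnegativity without ties does it for two labels.

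Several questions remain. The bound \eqref{eq:near} deteriorates with the size of the graph, and we do not know whether it has to. We have proved cases (b) and (c) of Theorem~\ref{thm:main} in continuous time only. Example~\ref{ex:three} concerns the $S$-flow and does not decide whether $W(t)$ converges.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}(b)}\label{sec:proof-b}

Fix $D$ satisfying \eqref{eq:log}, and suppose that $S(t)$ does not converge. We measure distances by $\frac12\|\cdot\|_1$, so that distinct labelings have distance at least $1$. Let
\[
\ell_i=\tfrac12\|\dot S_i\|_1,\qquad L(T)=\int_0^T\sum_i\ell_i\,dt.
\]
We derive incompatible bounds on the length $L(T)$.

\emph{Upper bound.} Let $\chi$ be the indicator vector of $\{j\colon\dot S_{ij}>0\}$. The entries of $\dot S_i$ sum to zero, so $\ell_i=\la\chi,R_{S_i}(\Omega S)_i\ra$ and $\max_j|\dot S_{ij}|\le\ell_i$. The matrix $R_{S_i}$ is positive semidefinite, and
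\[
\la\chi,R_{S_i}\chi\ra=\sum_{\chi_j=1,\ \chi_l=0}S_{ij}S_{il}\le\tfrac12G_i.
\]
Using the Cauchy--Schwarz inequality for the first estimate, we get
\[
\la\dot S_i,(\Omega S)_i\ra\ge\frac{2\ell_i^2}{G_i},\qquad|\la\dot S_i,(KS)_i\ra|\le\|K\|_\infty\,\ell_i.
\]
Let $f(S)=\frac12\la S,\Diag(w)\Omega_0S\ra$ and $\veps>\|K\|_\infty$. Since $2\ell_i^2/G_i+\veps^2G_i/2\ge2\veps\ell_i$,
\[
\frac{d}{dt}f(S)=\sum_iw_i\la\dot S_i,(\Omega S)_i-(KS)_i\ra\ge\sum_iw_i\Big(\veps\ell_i-\frac{\veps^2}2G_i\Big).
\]
The function $f$ is bounded on $\Wb$. Integrating, applying \eqref{eq:log} and letting $\veps\downarrow\|K\|_\infty$ gives
\begin{equation}\label{eq:upper}
\limsup_{T\to\infty}\frac{L(T)}{\log T}\le\frac{\max_iw_i}{\min_iw_i}\,\|K\|_\infty\,\frac{mn}{2\omega_*}.
\end{equation}

\emph{Lower bound.} By Lemma~\ref{lem:stable}, no stable labeling is an accumulation point of $S(t)$. Let $\delta\in(0,\frac12)$ be so small that $S(t)$ eventually has distance at least $\delta$ from all stable labelings, and let $\lambda>1+M/\gamma$. We claim that
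\begin{equation}\label{eq:window}
L(\lambda t)-L(t)\ge1-2\delta\qquad\text{for all large } t.
\end{equation}
Call a time $s$ \emph{good} if $S(s)$ has distance less than $\delta$ from some labeling. By \eqref{eq:G} and \eqref{eq:log}, the times in $[t,\lambda t]$ that are not good have measure $O(\log t)$. If \eqref{eq:window} fails for a large $t$, then all good times in $[t,\lambda t]$ belong to the same labeling $S^*$, which is not stable. Again by \eqref{eq:G} and \eqref{eq:log},
\[
\int_t^{\lambda t}\|S(s)-S^*\|_1\,ds=O(\log t).
\]
By the definition of $\gamma$, there are $i$ and $j\neq j^*(i)$ with $\mu_{ij}\le-\gamma$. Choose a good time $s\le\lambda t$ with $s\ge\lambda t-O(\log t)$. Integrating \eqref{eq:ratio} over $[0,t]$ and $[t,s]$ gives
\[
0>\log\frac{S_{ij}(s)}{S_{ij^*(i)}(s)}\ge-Mt+\gamma(\lambda-1)t-O(\log t).
\]
This is impossible for large $t$, which proves \eqref{eq:window}. Sum \eqref{eq:window} over $t=\lambda^k$, and then let $\delta\downarrow0$ and $\lambda\downarrow1+M/\gamma$. The result is
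\[
\liminf_{T\to\infty}\frac{L(T)}{\log T}\ge\frac1{\log(1+M/\gamma)}.
\]
Together with \eqref{eq:upper}, this contradicts \eqref{eq:near}.\qed

\subsection{Proof of Theorem~\ref{thm:main}(c)}\label{sec:proof-c}

We need three lemmas. Put $x_i=\frac12(X_{i1}-X_{i2})$ and $b_i=\frac12(B_{i1}-B_{i2})$, and let
\[
u=b+\Omega x,\qquad p_i=S_{i1}-S_{i2}=\tanh u_i,\qquad g_i=1-p_i^2=2G_i.
\]
After rescaling time by the factor $2$, we have
\begin{equation}\label{eq:bin}
\dot x=p,\qquad\dot u=\Omega p,\qquad\dot p_i=g_i\dot u_i,\qquad|\dot u_i|\le M,\qquad g_i\le4e^{-2|u_i|}.
\end{equation}
Let $v(t)$ be the derivative of $x(t)$ with respect to $x(0)$ in the direction $\one$, and let $y=\Omega v$. Then
\begin{equation}\label{eq:var}
\dot v_i=g_iy_i,\qquad v(0)=\one.
\end{equation}
Since $\Omega$ is nonnegative with positive diagonal, all $v_i$ and $y_i$ are positive and increasing.

\begin{lemma}[growth of the sensitivity]\label{lem:growth}
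For almost every $x(0)$ and all $i$, as $t\to\infty$,
\begin{equation}\label{eq:growth}
y_i(t)=O(t\log^2t),\qquad\int_0^tg_i\,ds=O(\log t).
\end{equation}
\end{lemma}

\begin{proof}
Consider the initial values $x_0+\xi\one$ with $0\le\xi\le1$. The integral $\int_0^1v_i(t)\,d\xi$ is the difference of the values of $x_i(t)$ for $\xi=1$ and $\xi=0$. Hence it is at most $1+2t$. By Markov's inequality and the Borel--Cantelli lemma, almost every $\xi$ satisfies $v_i(2^k)\le k^22^k$ for all large $k$. Monotonicity of $v$ and Fubini's theorem give the first estimate. The second follows from \eqref{eq:log}.
\end{proof}

From now on we fix a trajectory that satisfies \eqref{eq:growth}. Let $a$ be the smallest positive entry of $\Omega$, and let $\nu\in(0,M]$ be the minimum of the numbers $|(\Omega\pi)_i|$ in \eqref{eq:notie}. Define
\begin{equation}\label{eq:const}
c=\frac\nu{10M},\quad c_0=c^{m+1},\quad\rho=\frac a{2M},\quad c_1=\frac{ac_0\rho^m}2,\quad\veps=\min\Big\{c_0,\ \frac\nu2,\ \frac{c_1}{2M+2}\Big\}.
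\end{equation}
A \emph{switch} of vertex $k$ with \emph{direction} $\varsigma\in\{-1,1\}$ is a compact time interval $P$ on which $|p_k|\le\frac12$ and over which $p_k$ passes from $-\varsigma/2$ to $\varsigma/2$. By \eqref{eq:bin}, every switch of $k$ satisfies
\begin{equation}\label{eq:switch}
|u_k|<1\ \text{ on } P,\qquad\int_Pg_k\,ds\ge\frac1M.
\end{equation}

\begin{lemma}[chains of switches]\label{lem:chain}
Let $t$ be sufficiently large, let $|u_i(t)|\le\nu t/2$, and let $\varsigma\in\{-1,1\}$. Then there are $1\le r\le m$, vertices $k_0=i,k_1,\dots,k_r$ with $\omega_{k_{q-1}k_q}>0$, and switches $P_q\subset[c_0t,t]$ of $k_q$ for $q=1,\dots,r$, such that $P_{q+1}$ ends before $P_q$ begins for $q<r$, and $P_r$ has direction $\varsigma$.
\end{lemma}

\begin{proof}
We first show that some $k$ with $\omega_{ik}>0$ has a switch in $[ct,(1-c)t]$. Otherwise, for each such $k$ there is a sign $\pi_k$ with $\pi_kp_k>-\frac12$ on this interval, and there $|\pi_k-p_k|=g_k/(1+\pi_kp_k)\le2g_k$. The rest of $[0,t]$ has length $2ct$. So \eqref{eq:growth} gives $|x_k(t)-\pi_kt|\le4ct+O(\log t)$, and
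\[
|u_i(t)|\ge\nu t-4cMt-O(\log t)=\tfrac35\nu t-O(\log t).
\]
This contradicts the hypothesis for large $t$.

We have found $k_1$ and $P_1$. At the left endpoint $t_1\in[ct,(1-c)t]$ of $P_1$ we have $|u_{k_1}(t_1)|<1\le\nu t_1/2$, so the argument can be repeated with $(k_1,t_1)$ in place of $(i,t)$. After $m+1$ steps we have vertices $k_1,\dots,k_{m+1}$ with switches $P_1,\dots,P_{m+1}$ in $[c_0t,t]$, each of which ends before the preceding one in the list begins.

Two of these vertices coincide, say $k_r=k_{r'}$ with $r<r'$. If $P_r$ and $P_{r'}$ have the same direction, then $k_r$ has a switch of the opposite direction between them. In either case, $k_r$ has switches of both directions in $[c_0t,\max P_r]$. Replace $P_r$ by one of direction $\varsigma$.
\end{proof}

Call a pair $(k,s)$ of a vertex and a time \emph{active} if $|u_k(s)|\le\veps s$. The next lemma shows that a lower bound on the sensitivity at active pairs improves itself.

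\begin{lemma}[gain]\label{lem:gain}
There is $t_*>0$ with the following property. Let $t\ge t_*$ and $\kappa>0$, and suppose that
\begin{equation}\label{eq:hyp}
y_k(s)\ge\kappa s\,|\dot u_k(s)|\qquad\text{for all active }(k,s)\text{ with }\veps t\le s<t.
\end{equation}
Then $y_i(t)\ge\kappa t\,(|\dot u_i(t)|+c_1)$ whenever $(i,t)$ is active.
\end{lemma}

\begin{proof}
Fix $\varsigma\in\{-1,1\}$ and set $z_k(s)=y_k(s)+\varsigma\kappa s\,\dot u_k(s)$. It suffices to show that $z_i(t)\ge c_1\kappa t$. From \eqref{eq:bin} and \eqref{eq:var},
\[
\frac d{ds}\big(z_l-\varsigma\kappa u_l\big)=\dot y_l+\varsigma\kappa s\,\ddot u_l=\sum_k\omega_{lk}\,g_kz_k.
\]
Hence, for $\veps t\le s\le t$,
\[
z_l(s)=y_l(\veps t)+\varsigma\kappa\big[\veps t\,\dot u_l(\veps t)-u_l(\veps t)+u_l(s)\big]+\sum_k\omega_{lk}\int_{\veps t}^sg_kz_k.
\]
The first term is positive. If $(l,s)$ is active, the bracket has absolute value at most $(2M+1)\veps t+|u_l(0)|$. By \eqref{eq:hyp}, the integrand $g_kz_k$ is nonnegative at times $s'<t$ for which $(k,s')$ is active. At the other times it is at least $-4\kappa Ms'e^{-2\veps s'}$, whose integral over $[0,\infty)$ is $-\kappa M/\veps^2$.

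Choose $t_*$ so large that Lemma~\ref{lem:chain} applies for $t\ge t_*$, that $\veps c_0t_*\ge1$, and that $\veps t_*\ge\max_l|u_l(0)|+M^2/\veps^2$. This choice does not depend on $\kappa$. Since $(2M+2)\veps\le c_1$, we obtain
\begin{equation}\label{eq:prop}
z_l(s)\ge a\int_Pg_kz_k-c_1\kappa t
\end{equation}
whenever $(l,s)$ is active, $s\le t$, $\omega_{lk}>0$, and $P\subset[c_0t,s]$ is a switch of $k$. Here we used that $c_0\ge\veps$ and that $k$ is active throughout $P$, by \eqref{eq:switch} and $\veps c_0t\ge1$.

Let $(i,t)$ be active. Since $\veps\le\nu/2$, Lemma~\ref{lem:chain} provides a chain whose switch $P_r$ has direction $\varsigma$. Put $Z_q=\int_{P_q}g_{k_q}z_{k_q}$. By \eqref{eq:hyp},
\[
Z_r\ge\kappa\int_{P_r}s\,\big(|\dot p_{k_r}|+\varsigma\dot p_{k_r}\big)\,ds\ge2c_0\kappa t.
\]
We show by downward induction that $Z_q\ge c_0\rho^{r-q}\kappa t$ for $q=r,\dots,1$. If this holds for $q$, then $aZ_q/2\ge c_1\kappa t$ by \eqref{eq:const}. If moreover $q\ge2$, then \eqref{eq:prop} gives $z_{k_{q-1}}\ge aZ_q/2$ on $P_{q-1}$, and \eqref{eq:switch} yields $Z_{q-1}\ge\rho Z_q$. This completes the induction. Finally, \eqref{eq:prop} with $(l,s)=(i,t)$ and $P=P_1$ gives $z_i(t)\ge aZ_1/2\ge c_1\kappa t$.
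\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Define $\theta>0$ by $\veps^\theta\big(1+\frac{c_1}{2M}\big)=1$. Since $y_i\ge\omega_*$, there is $\kappa_0>0$ such that
\begin{equation}\label{eq:boot}
y_i(t)>\kappa_0\,t^{1+\theta}\,|\dot u_i(t)|
\end{equation}
for all $i$ and all $t\le t_*$. Let $(i,t)$ be active with $t>t_*$, and suppose that \eqref{eq:boot} holds for all active pairs at earlier times. Then Lemma~\ref{lem:gain} applies with $\kappa=\kappa_0(\veps t)^\theta$. As $|\dot u_i|+\frac{c_1}2\ge(1+\frac{c_1}{2M})|\dot u_i|$, it gives
\begin{equation}\label{eq:super}
y_i(t)\ge\kappa_0\,t^{1+\theta}\big(|\dot u_i(t)|+\tfrac12\veps^\theta c_1\big).
\end{equation}
In particular, \eqref{eq:boot} holds for $(i,t)$. The set of times at which some active pair violates \eqref{eq:boot} is closed, and we have just seen that it has no smallest element. So it is empty, and \eqref{eq:super} holds for all active pairs with $t>t_*$.

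For large $t$, \eqref{eq:super} contradicts \eqref{eq:growth}. Hence there are no active pairs at large times, that is, $|u_i(t)|>\veps t$ for all $i$. By continuity, each $u_i$ tends to $+\infty$ or to $-\infty$, so $S(t)$ converges. Since $D\mapsto x(0)$ is linear and surjective, this holds for almost every $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:euler}}\label{sec:proof-euler}

\begin{proof}[Proof of (a)]
By \eqref{eq:A}, $d\Phi(X)=\Id+hA(S)$. The determinant is a real-analytic function of $X$, and it does not vanish identically. To see this, choose $X$ such that each row of $\Omega X$ has distinct entries, which is possible because no row of $\Omega$ is zero. Then $d\Phi(sX)\to\Id$ as $s\to\infty$. So $\Phi$ is a local diffeomorphism outside a closed null set, and preimages of null sets under $\Phi$ are null.

For a relatively open set $U\subset\Wb$, let $E_U$ be the Borel set of all $X^{(0)}$ such that $S^{(k)}\in U$ for all $k\ge0$. We show that every $S^*\in\Wb$ other than a stable labeling has a neighborhood $U$ for which $E_U$ is null. This suffices: countably many such neighborhoods cover all these points, and an orbit that converges to one of these points starts in $\Phi^{-k}(E_U)$ for some $k$ and some $U$ of the cover.

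\emph{Case 1: $S^*$ is a labeling that is not stable.} Take $U=U_\delta$ from \eqref{eq:Udelta}. The set $C=\{X\colon\sigma(B+\Omega X)\in U_\delta\}$ is defined by linear inequalities and hence is convex. The spectral norm of $R_{S_i}$ is at most its trace $G_i$, so $\|A(S)\|_2=O(\sum_iG_i)$. For small $\delta$ we therefore have $\|d\Phi-\Id\|_2\le\frac12$ on $C$, which makes $\Phi$ injective on $C$. Moreover, by \eqref{eq:G}, for small $\delta$ there is $c>0$ such that
\[
\log\det d\Phi=h\sum_i\omega_{ii}G_i+O\Big(\big(\textstyle\sum_iG_i\big)^2\Big)\ge ch\,\|S-S^*\|_1\qquad\text{on } C.
\]
By Lemma~\ref{lem:count}, $\sum_k\|S^{(k)}-S^*\|_1<\infty$ almost everywhere on $E_U$. By Lemma~\ref{lem:stable}, no orbit has this property, because $S^*$ is not stable. Hence $E_U$ is null.

\emph{Case 2: $S^*$ is not a labeling.} We use the standard invariant cone argument. By \eqref{eq:A}, the matrix $L=\Id+hA(S^*)$ has trace greater than $mn$, and so it has an eigenvalue of modulus greater than $1$. Split $\R^{mn}=V_1\oplus V_2$ into the $L$-invariant subspaces that belong to the eigenvalues of modulus $>1$ and $\le1$. There are $\lambda_1>\lambda_2>1$ and norms on these subspaces such that $\|LZ\|\ge\lambda_1\|Z\|$ on $V_1$ and $\|LZ\|\le\lambda_2\|Z\|$ on $V_2$. Equip $\R^{mn}$ with the maximum of the two norms, and put $\eta=(\lambda_1-\lambda_2)/2$.

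For two orbits $X^{(k)}$ and $Y^{(k)}$ starting in $E_U$, the difference $Z^{(k)}=X^{(k)}-Y^{(k)}$ satisfies
\[
Z^{(k+1)}=L_kZ^{(k)},\qquad L_k=\int_0^1d\Phi\big(Y^{(k)}+sZ^{(k)}\big)\,ds.
\]
The point of $\W$ that corresponds to $Y^{(k)}+sZ^{(k)}$ is obtained from two points of $U$ by taking a weighted geometric mean of each entry and normalizing the rows. It is thus uniformly close to $S^*$ if $U$ is small. Choose $U$ so that $\|L_k-L\|\le\eta$ for all such orbits and all $k$.

Then each $L_k$ maps the cone $\{Z_1+Z_2\colon Z_1\in V_1,\ Z_2\in V_2,\ \|Z_2\|\le\|Z_1\|\}$ into itself and expands its vectors by a factor of at least $\lambda_1-\eta>1$. If $Z^{(0)}\in V_1\setminus\{0\}$, then $Z^{(k)}$ grows exponentially, whereas \eqref{eq:Phi} gives $\|Z^{(k)}\|=O(k)$. So every line parallel to a fixed nonzero vector of $V_1$ meets $E_U$ at most once. By Fubini's theorem, $E_U$ is null.
\end{proof}

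\begin{proof}[Proof of (b)]
We use the local Lyapunov function of \cite{LA,ZZS}, with an additional term that absorbs the discretization error. With $w$ and $\widehat\Omega$ from \eqref{eq:sym}, let
\[
f(S)=\tfrac12\la S,\widehat\Omega S\ra,\qquad\KL_w(S',S)=\sum_{i,j}w_iS'_{ij}\log\frac{S'_{ij}}{S_{ij}}.
\]
Let $\lambda=\max\{0,-\lambda_{\min}(\Omega)\}$ and $\kappa=\frac1h-\frac\lambda4>0$. For $S\in\W$, write $S^+=F_h(S)$ and $\Delta=S^+-S$. The vector $\log S_i^+-\log S_i$ differs from $h(\Omega S)_i$ by a multiple of $\one$. Therefore
\[
H:=\KL_w(S,S^+)+\KL_w(S^+,S)=h\la\Delta,\widehat\Omega S\ra.
\]
By Pinsker's inequality, and because the entries of $\Delta_i$ sum to zero, $H\ge\sum_iw_i\|\Delta_i\|_1^2\ge2\sum_iw_i\|\Delta_i\|_2^2$. Since $\Omega$ is self-adjoint for the inner product with weights $w$, we also have $\la\Delta,\widehat\Omega\Delta\ra\ge-\lambda\sum_iw_i\|\Delta_i\|_2^2$. Hence
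\begin{equation}\label{eq:ascent}
f(S^+)-f(S)=\la\Delta,\widehat\Omega S\ra+\tfrac12\la\Delta,\widehat\Omega\Delta\ra\ge\kappa H\ge\kappa\KL_w(S,S^+).
\end{equation}

Let $S^*$ be an accumulation point of $S^{(k)}$. By \eqref{eq:ascent}, $f(S^{(k)})$ increases to $f(S^*)$, and $S^{(k+1)}-S^{(k)}\to0$. As $F_h$ is continuous on $\Wb$, the point $S^*$ is fixed. This means that $(\Omega S^*)_i$ is constant on the support of $S_i^*$. Put
\[
d_{ij}=\la S_i^*,(\Omega S^*)_i\ra-(\Omega S^*)_{ij},\qquad Q(S)=\sum_{i,j}w_i\max\{d_{ij},0\}\,S_{ij}.
\]
Then $Q(S^*)=0$, and $S^+_{ij}/S_{ij}\to e^{-hd_{ij}}$ as $S\to S^*$. So there are $\rho>0$ and a neighborhood $U$ of $S^*$ such that
\begin{equation}\label{eq:Q}
Q(S^+)\le(1-\rho)\,Q(S)\qquad\text{for } S\in U\cap\W.
\end{equation}
If $f(S)\le f(S^*)$, the symmetry of $\widehat\Omega$ gives
\[
\la S-S^*,\widehat\Omega S\ra=2f(S)-2f(S^*)+\sum_{i,j}w_id_{ij}S_{ij}\le Q(S),
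\]
and consequently
\begin{equation}\label{eq:KL}
\begin{aligned}
\KL_w(S^*,S^+)-\KL_w(S^*,S)&=h\la S-S^*,\widehat\Omega S\ra+\KL_w(S,S^+)\\
&\le hQ(S)+\KL_w(S,S^+).
\end{aligned}
\end{equation}
Consider the sum of nonnegative terms
\[
V_k=\KL_w(S^*,S^{(k)})+\frac h\rho\,Q(S^{(k)})+\frac1\kappa\big(f(S^*)-f(S^{(k)})\big).
\]
By \eqref{eq:ascent}--\eqref{eq:KL}, $V_{k+1}\le V_k$ whenever $S^{(k)}\in U$. By Pinsker's inequality, there is $\veps>0$ such that $V_k<\veps$ implies $S^{(k)}\in U$. Along a subsequence on which $S^{(k)}\to S^*$, we have $V_k\to0$. So $V_k$ drops below $\veps$ at some step, is nonincreasing from then on, and tends to $0$. Thus $S^{(k)}\to S^*$. The last assertion of (b) now follows from (a) and Lemma~\ref{lem:stable}.
\end{proof}

\end{document}
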